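\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}{\operatorname{pv}\!\!\int}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\title{The Nirenberg problem on $\Sp^2$ and the Christoffel problem in $\Hy^3$:\\ solvability encodes the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Nirenberg problem, Christoffel problem, Kazdan--Warner identity, o-minimal structure.

\begin{abstract}
We first exhibit a semialgebraic three-parameter family of real analytic functions on $\Sp^2$ for which Nirenberg's problem is asymptotically solvable exactly when a certain quantity lies in an arithmetic progression. We then deduce that the set of solvable parameters defines the integers over the real field. Hence this set is not definable in any o-minimal structure, and its first order theory is undecidable. In particular, the Gauss curvatures of conformal metrics on $\Sp^2$ cannot be characterized by any finite combination of pointwise conditions, counts of critical points and explicit integral inequalities. Finally, we show that the same holds for the Christoffel problem in $\Hy^3$, in contrast with the Firey--Berg solution in $\R^3$.
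\end{abstract}

\section{Introduction}

Around 1970, Nirenberg asked: \emph{which functions $K:\Sp^2\to\R$ are the Gauss curvature of a metric conformal to the round one?} We call them \emph{curvature functions}. In a stereographic coordinate $z=x+iy$, one has to solve
\begin{equation}\label{nir}
-\Delta u=Ke^{2u}\quad\text{on }\C,\qquad u+2\log|z|\ \text{ smooth at }\infty .
\end{equation}
Espinar, Gálvez and Mira \cite{EGM} proved that, up to dilations, this is the Christoffel problem in $\Hy^3$: to find a horospherical ovaloid whose mean curvature radius is a given function of its hyperbolic Gauss map. In $\R^3$ the Christoffel problem has an explicit necessary and sufficient condition, due to Firey \cite{Fir} and Berg \cite{Ber}. It is natural to look for a condition of that kind for \eqref{nir}.

Obstructions to \eqref{nir} were found in \cite{KW,BE,XY,CL2}. Sufficient conditions, based on symmetry or on the critical points of $K$, were obtained in \cite{Mos,CY1,CY2,Han,CGY,Str}, among many other works. The image of the curvature map is studied in \cite{And}, and recent computational approaches appear in \cite{Cor,Pla}. No characterization has emerged.

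The first aim of this paper is to show that solvability can depend on an arithmetic condition. For $\ep>0$, $b\in\R$ and $R>1$ put
\begin{equation}\label{fam}
K_{\ep,b,R}=1+\ep\Big((X+q)\sqrt{1+X^2}-bX+\vartheta h\Big)-\ep^2\mu X^2 ,
\end{equation}
where
$$X=\frac{x}{1+|z|^2/R^2},\qquad \vartheta=1-\frac{4X^2}{R^2}\in[0,1].$$
The constants $q,\mu>0$ and the rational function $h$ are fixed in Section 2. Each $K_{\ep,b,R}$ is real analytic on $\Sp^2$, and the family is semialgebraic. We shall prove that \emph{as $R\to\infty$ and $b$ tends to a certain value $b_0$, the positive limits of $\ep\log R$ along curvature functions in this family are exactly the positive terms of an arithmetic progression} (Theorem \ref{main}).

The second aim is to deduce that \emph{Nirenberg's problem has no explicit solvability criterion}, in a precise sense. Consider any condition built from values and derivatives of $K$ and from parametric integrals of semialgebraic expressions in them, possibly with logarithmic kernels. Allow these to be combined through algebraic operations, $\exp$, $\log$, inequalities, counts of finite sets, and quantifiers over finite-dimensional spaces such as $\Sp^2$ or its conformal group. On a semialgebraic family, such a condition defines a set in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM,CLR,CM}. The Firey--Berg condition and the index counting conditions for \eqref{nir} are of this type. We prove that the set of curvature functions in \eqref{fam} is not definable in \emph{any} o-minimal structure (Theorem \ref{logic}). The same follows for the Christoffel problem in $\Hy^3$ (Corollary \ref{chr}).

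The mechanism is as follows. Without the term $\vartheta h$, the function \eqref{fam} is increasing along a conformal flow, and so it is not a curvature function. The term $\vartheta h$ breaks this monotonicity slightly, in a way that forces every solution to be close to one specific round metric. Outside the region occupied by that metric there is a conformal cylinder of length $\log R$, on which $K$ changes sign. There the mean of the solution obeys an oscillator equation in the slow time $\ep\log|z|$. The metric closes smoothly at $z=\infty$ only if the oscillator is at a turning point at time $\ep\log R$.

Several ingredients are classical. Averaging $K$ against round metrics is the basis of the perturbation theory of Chang and Yang \cite{CY3}. The multiplier $e^{-2u}$, which gives our a priori estimate, was used by Kazdan and Warner \cite{KW} on the torus. Oscillation in a logarithmic variable goes back at least to \cite{JL}. The closest earlier phenomenon that we know is the existence criterion for spherical metrics with three conical points \cite{UY,Ere}, which is periodic in the cone angles. There the metrics are singular and the parameters are real exponents, whereas here the data are algebraic and the metrics are smooth.

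We construct the family and state the main theorem in Section 2. Section 3 contains two lemmas on long cylinders. Sections 4 and 5 prove the two halves of the theorem, and Section 6 gives the applications.

\section{The family and its oscillator}

\subsection*{Notation and known results}

We write $z=e^{t+i\theta}$ and $L=\log R$. The mean of $f$ over the circle $|z|=e^t$ is $\av f(t)$, and primes on such means denote $t$-derivatives. The symbol $\pv$ stands for $\lim_{r\to\infty}\int_{|z|<r}$. For $\xi\in\C$ and $\lambda>0$ let
$$u_{\xi,\lambda}=\log\frac{2\lambda}{\lambda^2+|z-\xi|^2}.$$
We use the following results.
\begin{enumerate}
\item[(A)] \cite{KW,BE} If $u$ solves \eqref{nir}, then $\int Y(K)e^{2u}=0$ for every conformal vector field $Y$ of $\Sp^2$.
\item[(B)] \cite{CL1} The solutions of $-\Delta u=e^{2u}$ on $\C$ with $\int e^{2u}<\infty$ are the $u_{\xi,\lambda}$.
\item[(C)] \cite{BM,LS} Let $-\Delta u_j=K_je^{2u_j}$ on a disk, with $K_j\to1$ uniformly and $\int e^{2u_j}$ bounded. Along a subsequence, either $u_j$ is locally bounded, or $u_j\to-\infty$ locally uniformly, or $e^{2u_j}$ converges weakly to a nonzero finite sum of Dirac masses with weights in $4\pi\mathbb N$.
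\end{enumerate}

\subsection*{The choice of $q$, $h$ and $b_0$}

For a function $g$ whose gradient grows at most linearly, and for $\xi\in\R$, $\lambda\ge0$, let
$$\Phi_g(\xi,\lambda)=\frac1\pi\int_\C\frac{g_x(\xi+\lambda\zeta)}{(1+|\zeta|^2)^2}\,dA(\zeta).$$
Thus $\Phi_g(\xi,0)=g_x(\xi)$, and $\Phi_g=\frac1{4\pi}\int g_xe^{2u_{\xi,\lambda}}$ for $\lambda>0$. Put $G_b(x)=(x+q)\sqrt{1+x^2}-bx$.

\begin{lem}\label{choice}
There are $q>0$, $b_0<1-q$ and a finite sum
$$h=\sum_j\frac{c_j}{\delta_j^2+|z-p_j|^2},\qquad c_j,\delta_j>0,\quad p_j\in\R,$$
such that $g=G_{b_0}(x)+h$ has the following properties.
\begin{enumerate}
\item[(i)] $g_x>0$ on the real axis.
\item[(ii)] $\Phi_g$ vanishes at exactly one point $(\xi_0,\lambda_0)\in\R\times(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth compactly supported $\varrho\ge0$ on $\R$ with $\varrho'\ge1$ on $[-2,2]$ and $\varrho'\ge-1/2$ everywhere. Let
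$$h^\delta=\frac1{1+|z+1|^2}+\frac1\pi\int_\R\frac{\delta\,\varrho(s)\,ds}{\delta^2+|z-s|^2},\qquad g^\delta=x\sqrt{1+x^2}-\frac34x+h^\delta .$$
The derivative $f=(1+2x^2)/\sqrt{1+x^2}$ of $x\sqrt{1+x^2}$ is even and strictly convex, and $f\ge\sqrt{1+x^2}$. The $x$-derivative of the first summand of $h^\delta$ is at least $-2/3$, and it equals $-1/2$ at the origin. The $x$-derivative of the integral is bounded by $\max|\varrho'|$. As $\delta\to0$ it tends to $\varrho'$ uniformly on the real axis, and to $0$ off that axis. Hence $g^\delta_x>1/4$ on the real axis for small $\delta$.

Without the integral, the $x$-derivative of $g^\delta$ at the origin would be $-1/4$. Fixing first a small $\lambda$ and then a small $\delta$, dominated convergence gives $\Phi_{g^\delta}(0,\lambda)<0$. Both properties persist if the integral is replaced by a fine Riemann sum. Call the resulting function $h$.

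For $(\alpha,q)$ near $(1,0)$, consider $\tilde g=(\alpha x+q)\sqrt{1+x^2}-\frac34x+h$. The function $\Phi_{\tilde g}$ is continuous on the closed half-plane, positive for $\lambda=0$, and tends to $+\infty$ at infinity. Its minimum $m(\alpha,q)$ is negative, and is concave in $(\alpha,q)$. Choose $(\alpha,q)$ with $q>0$ at which $m$ is differentiable. Then all minimum points have the same values of
$$A_1=\Phi_{x\sqrt{1+x^2}}\qquad\text{and}\qquad A_2=\Phi_{\sqrt{1+x^2}},$$
namely $\partial_\alpha m$ and $\partial_qm$.

Pair $\zeta$ with $-\zeta$ in the integrals. Since $f$ is even and strictly convex, $A_1$ is even in $\xi$, nondecreasing in $|\xi|$ and strictly increasing in $\lambda$. The function $x/\sqrt{1+x^2}$ is odd, and its derivative is positive and decreases with $|x|$. So $A_2$ is odd and strictly increasing in $\xi$, and it is nonincreasing in $\lambda$ for $\xi>0$. Along a level set of $A_2$, therefore, $\xi$ is a function of $\lambda$, $|\xi|$ is nondecreasing, and $A_1$ is strictly increasing. It follows that the minimum point is unique. The function $g=(\tilde g-mx)/\alpha$ has the required form and properties.
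\end{proof}

Observe that $h>0$, that $h$ is even in $y$, and that $yh_y<0$ for $y\ne0$. Moreover, $G_b'\ge c\sqrt{1+x^2}$ for some $c>0$ and all $b$ near $b_0$.

\subsection*{The oscillator}

Let $\beta(\theta)=\cos\theta\,|\cos\theta|$. Let $\chi$ be the periodic solution of $-\chi''=\beta$ with mean zero, and put $\gamma=\av{\beta\chi}=\av{\chi'^2}>0$. Define
$$\sigma(\xi,\lambda)=-\frac1{4\pi}\pv (z\cdot\nabla g)\,e^{2u_{\xi,\lambda}} .$$
The limit exists because $z\cdot\nabla g=2x|x|+O(1+|z|)$ and $x|x|$ is odd. Let $W_{\xi,\lambda}$ be the solution of
\begin{equation}\label{ode}
W''=\frac\mu2e^{2W}-2\gamma e^{4W},\qquad W(0)=\log2\lambda,\quad W'(0)=\sigma(\xi,\lambda).
\end{equation}
The energy $\mathcal E=W'^2-\frac\mu2e^{2W}+\gamma e^{4W}$ is constant, so $W$ is defined on all of $\R$. Also,
$$(e^{-2W})''=4\mathcal E\,e^{-2W}+\mu .$$
We now fix $\mu$ so large that $W_0:=W_{\xi_0,\lambda_0}$ has $\mathcal E<0$ and is not constant. Then $e^{-2W_0}$ is a harmonic oscillation of frequency $\omega=2\sqrt{-\mathcal E}$. Hence $W_0'$ vanishes exactly on a progression $\tau_0+\frac\pi\omega\Z$, and it changes sign at each zero.

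\begin{teo}\label{main}
Let $\tau>0$.
\begin{enumerate}
\item[(i)] Suppose that $K_{\ep_j,b_j,R_j}$ are curvature functions, with $R_j\to\infty$, $b_j\to b_0$ and $\ep_j\log R_j\to\tau$. Then $\tau\in\tau_0+\frac\pi\omega\Z$.
\item[(ii)] Suppose that $\tau\in\tau_0+\frac\pi\omega\Z$, and let $\eta>0$. For every large $R$ there are $\ep,b$ with $|\ep\log R-\tau|\le\eta$ and $|b-b_0|\le\eta$ such that $K_{\ep,b,R}$ is a curvature function.
\end{enumerate}
\end{teo}

\noindent{\bf Convention:} In Sections 3 to 5 we work along sequences with $R\to\infty$, with $\ep L$ converging in $(0,\infty)$, and with $b$ bounded. We omit the index. The constants $C$ and the symbols $O$, $o$ are uniform along the sequence. We put $t_\ep=\ep^{-1/2}$, so that $\ep t_\ep\to0$ and $e^{-t_\ep}$ is smaller than every power of $\ep$.

\section{Equations on long cylinders}

Let $a(t)=(1+e^{2(t-L)})^{-2}$, so that $X=|z|\sqrt a\cos\theta$. For $t\ge0$, formula \eqref{fam} gives
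\begin{equation}\label{kexp}
\frac{K-1}{|z|^2}=a\,(\ep\beta-\ep^2\mu\cos^2\theta)+O(\ep e^{-t}),\qquad
\Big\langle\frac K{|z|^2}\Big\rangle\ge-\frac{\ep^2\mu a}2 .
\end{equation}
The inequality holds because the odd part of $G_b$ has mean zero, while its even part and $\vartheta h$ are nonnegative.

\subsection*{Averaging}

Suppose that $\varphi$ has mean zero on each circle of $I\times\Sp^1$, where $I$ is an interval, and that $|\varphi|,|\Delta\varphi|\le M$. On such functions the Green function of the cylinder decays like $e^{-|t|}$. Thus, at points with $d={\rm dist}(t,\partial I)\ge1$,
\begin{equation}\label{green}
|\varphi|+|\nabla\varphi|\le C\Big(Me^{-d}+\sup_{s\in I}e^{-|t-s|/2}\|\Delta\varphi(s,\cdot)\|_\infty\Big).
\end{equation}

\begin{lem}\label{neck}
Let $E:\R\to\R$ be fixed, with $E,E',E''$ bounded. Let $V$ solve
\begin{equation}\label{star}
-\Delta V=a\,(\ep\beta-\ep^2\mu\cos^2\theta)E(V)+O(e^{-t})
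\end{equation}
on the cylinder $0\le t\le T$, where $T\le L$ or $T=\infty$. Put $w=\av V$ and $\varphi=V-w$, and assume that $\varphi$ is uniformly bounded. Let $B=e^{-t/2}+e^{-(T-t)/2}$.
\begin{enumerate}
\item[(a)] We have $|\varphi|\le C(\ep+B)$, and the same bound holds for $|\nabla\varphi|$ on $[1,T-1]$. Moreover,
$$|w''|\le C(\ep^2a+\ep B+e^{-t}).$$
\item[(b)] Let $\ep L\to\tau$, and let $W$ solve the differential equation in \eqref{ode}. Assume that $E(s)=e^{2s}$ near $W([0,\tau])$, that $T>2t_\ep$, and that
$$w(t_\ep)\to W(0),\qquad w'(t_\ep)/\ep\to W'(0).$$
Then $w(t)-W(\ep t)\to0$ uniformly on $[t_\ep,\min\{T,L\}]$. If $T=\infty$, then $w'(\infty)/\ep\to W'(\tau)$. If in addition $w'(\infty)=0$, then $w\to W(\tau)$ uniformly on $[L,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $\varphi$ follow from \eqref{green}. Since $\av\beta=0$, we have $|\av{\beta E(V)}|\le C\max_\theta|\varphi|$. Averaging \eqref{star} then gives the bound on $w''$.

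Under the hypotheses of (b), part (a) gives $w'=O(\ep)$ on $[t_\ep,T]$. Let $T'=\min\{T,L\}$. If $T'\le4t_\ep$, there is nothing more to prove. Otherwise, on $[t_\ep,T'-t_\ep]$ both $B$ and $1-a$ are $O(\ep^3)$. There we have $\varphi=O(\ep)$ and $w''=O(\ep^2)$, and hence
$$\Delta\big(\varphi-\ep E(w)\chi\big)=O(\ep^2).$$
By \eqref{green}, $\varphi=\ep E(w)\chi+O(\ep^2)$ on $J=[2t_\ep,T'-2t_\ep]$. Inserting this into the mean of \eqref{star}, we get
$$w''=\ep^2\Big(\frac\mu2E(w)-\gamma E(w)E'(w)\Big)+O(\ep^3)\qquad\text{on }J.$$
By (a), $w'$ changes by $o(\ep)$ on $[t_\ep,2t_\ep]$. So Gronwall's inequality in the variable $\ep t$ shows that $w-W(\ep t)$ and $w'/\ep-W'(\ep t)$ tend to zero uniformly on $J$. On the two remaining intervals, $w$ changes by $O(\ep t_\ep)$.

If $T=\infty$, part (a) also gives $\int_{L-2t_\ep}^\infty|w''|=o(\ep)$ and $\int_L^\infty\int_t^\infty|w''|=o(1)$. The last two assertions follow.
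\end{proof}

\subsection*{A regularity lemma}

The next lemma excludes concentration, with no assumption on the sign of the curvature. We denote by $D_r$ the closed disk of radius $r$ about the origin.

\begin{lem}\label{reg}
For each $\delta\in(0,1)$ there are $\eta,C>0$ with the following property. Let $U\in C^2(D_2)$ and $\Psi=e^{-U}$. Suppose that
$$|\Delta U|\le\eta e^{2U},\qquad \int_{D_2}|\nabla\Psi|^2\le\eta,$$
and that the mean of $\Psi$ over $D_2$ lies in $[\delta,1/\delta]$. Then $|U|\le C$ on $D_1$.
\end{lem}

\begin{proof}
Fix $z_0\in D_{3/2}$, and let $I(s)$ be the mean of $\Psi^2$ over the circle $|z-z_0|=e^s$. We have $\Delta\Psi^2\ge4|\nabla\Psi|^2-2\eta$. By the Cauchy--Schwarz inequality, $I''\ge I'^2/I-2\eta e^{2s}$, that is,
$$(\log I)''\ge-2\eta e^{2s}/I .$$
If $\eta$ is small, the trace and Poincaré inequalities show that $I$ is nearly constant for $1/4\le e^s\le1/2$. So there is $s_1$ in that range with $I(s_1)\ge\delta^2/2$ and $(\log I)'(s_1)\le1/2$.

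As long as $(\log I)'\le1$ on $[s,s_1]$, we have $I\ge\delta^2e^s$ there. Consequently $(\log I)'\le1/2+\eta/\delta^2<1$ there. By continuity,
\begin{equation}\label{low}
I(s)\ge\delta^2e^s\qquad\text{whenever }e^s\le1/4 .
\end{equation}

Now let $z_0$ maximize $(3/2-|z|)e^U$. Put $d=3/2-|z_0|$ and $r=\Psi(z_0)$, and suppose that $r\le\min\{d/2,1/2\}$. On the disk $|z-z_0|\le r$ we have $e^U\le2/r$ and $r^2|\Delta U|\le4\eta$. Harnack's inequality for $\log(2/r)-U$ gives $\Psi\le Cr$ for $|z-z_0|\le r/2$. Together with \eqref{low}, this bounds $r$ from below.

In every case, then, $d/r\le C$. So $U\le C$ and $|\Delta U|\le C$ on $D_{5/4}$. By the Poincaré inequality, $\Psi\le2/\delta$ at some point of $D_1$. Harnack's inequality now bounds $U$ from below on $D_1$.
\end{proof}

\section{The arithmetic obstruction}

In this section we prove Theorem \ref{main}(i). Let $u$ be a sequence of solutions of \eqref{nir} with $K=K_{\ep,b,R}$, where $b\to b_0$ and $\ep L\to\tau$. We assume no bound on the solutions, and we pass to subsequences freely.

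\subsection*{Two identities}

Let $Y$ and $Y^*$ be the conformal fields with complex components $1-z^2/R^2$ and $i(1-z^2/R^2)$. A computation gives $Y(X)=\vartheta$ and $Y^*(X)=0$. Hence (A) becomes
\begin{equation}\label{kw}
\int\vartheta\Lambda\,e^{2u}=0,\qquad\int\vartheta\,Y^*(h)\,e^{2u}=0,
\end{equation}
where
$$\Lambda=G_b'(X)-2\ep\mu X+Y(h)-8Xh/R^2 .$$
Locally uniformly, $\vartheta\to1$, $\Lambda\to g_x$ and $Y^*(h)\to h_y$. Since $|\nabla h|\le C(1+|z|)^{-3}$, there are constants $c,\rho_0>0$ such that
\begin{equation}\label{bounds}
|Y^*(h)|\le\frac C{1+|z|},\qquad|\Lambda|\le C(1+|z|),\qquad\Lambda\ge c\ \text{ for }|z|\ge\rho_0 .
\end{equation}

Next put
$$U=u+2t,\qquad \Psi=e^{-U},\qquad Q=\av{\Psi^2},\qquad k=K/|z|^2 .$$
The function $U$ is smooth at $z=\infty$. In the metric $dt^2+d\theta^2$ it satisfies $-\Delta U=ke^{2U}$. Therefore $Q''=4\av{|\nabla\Psi|^2}+2\av k$ and $Q'(\infty)=0$. By \eqref{kexp}, for $t\ge0$,
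\begin{equation}\label{energy}
Q'(t)+4\int_t^\infty\av{|\nabla\Psi|^2}\le\ep^2\mu\int_t^\infty a\le C\ep .
\end{equation}
Integrating once more, we get $Q\le Q(0)+C$ on $[0,\infty)$.

\subsection*{Convergence to a round metric}

\begin{lem}\label{bubble}
A subsequence of $u$ converges in $C^2_{\rm loc}(\C)$ to some $u_{\xi,\lambda}$.
\end{lem}

\begin{proof}
Note that $K\to1$ locally uniformly. On the unit disk $K\ge1/2$, so $\av u$ is decreasing there. Jensen's inequality gives $-\av u'\ge\frac14e^{2t+2\av u}$ for $t\le0$. Integrating, we obtain $Q(0)\ge e^{-2\av u(0)}\ge1/4$.

Let $s=-2u-\log Q(0)$. Then $\Delta s=2Ke^{2u}$, so $s$ is eventually subharmonic on each disk. The mean of $e^s$ over the unit circle is $1$. By \eqref{energy}, its mean over any fixed circle $|z|=r\ge1$ is eventually at most $2r^4$. Thus $s$ is locally bounded above and does not tend to $-\infty$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, $s$ converges in $L^1_{\rm loc}$ to a subharmonic function
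$$s_\infty\le4\log(1+|z|)+C .$$
The measure $\Delta s_\infty$ has mass at most $8\pi$. So $e^{2u}$ converges weakly to a measure of mass at most $4\pi$, and (C) applies on every disk.

Suppose that $u\to-\infty$ locally uniformly. Then $s\to s_\infty$ locally uniformly, and $s_\infty$ is harmonic, hence constant. So $Q(0)e^{2u}$ tends locally uniformly to a positive constant. By \eqref{kw} and \eqref{bounds}, $\int_{D_\rho}g_x\le0$ for all $\rho\ge\rho_0$. This is false for large $\rho$.

Suppose that $e^{2u}$ concentrates. Then its limit is $4\pi$ times a single Dirac mass, at some point $\xi$. For $\rho>\max\{\rho_0,|\xi|\}$, the first identity in \eqref{kw} gives
$$4\pi g_x(\xi)+c\int_{|z|>\rho}\vartheta e^{2u}\le o(1).$$
Hence $g_x(\xi)\le0$, and $\int\vartheta e^{2u}$ is bounded. The second identity then gives $|h_y(\xi)|\le C/\rho$ for all large $\rho$. So $h_y(\xi)=0$, which means that $\xi$ is real. This contradicts Lemma \ref{choice}(i).

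Thus $u$ is locally bounded. Elliptic estimates and (B) finish the proof.
\end{proof}

\subsection*{Continuation along the cylinder}

Let $W=W_{\xi,\lambda}$, $w=\av U$ and $\varphi=U-w$. On compact intervals, $Q$ converges in $C^1$ to a positive function $Q_0$. This function is a polynomial in $e^{-2t}$ with constant term $1/(4\lambda^2)$. Fix $\delta>0$ such that
$$2\delta^2<\inf_{t\ge0}Q_0\qquad\text{and}\qquad2\delta^2<\min_{[0,\tau]}e^{-2W}.$$
Let $T$ be the first $t\in[0,L]$ with $Q(t)=\delta^2$, and put $T=\infty$ if there is none. Clearly $T\to\infty$.

\emph{Step 1: $U$ is uniformly bounded for $0\le t\le T$.} By \eqref{energy},
$$\limsup\int_{t_0}^\infty\av{|\nabla\Psi|^2}\le-\tfrac14Q_0'(t_0).$$
The right side is as small as we wish if the constant $t_0$ is large. The same is true of $\sup_{t\ge t_0}|k|$, by \eqref{kexp}. On $[0,\min\{T,L\}]$ we have $\delta^2\le Q\le C$.

Consider a disk of radius $2$ in the cylinder whose center has $t_0+2\le t\le\min\{T,L\}$. By the trace and Poincaré inequalities, the mean of $\Psi$ over it is close to $\sqrt{Q(t)}$. So Lemma \ref{reg} bounds $U$ for these values of $t$, and Lemma \ref{bubble} bounds it for $0\le t\le t_0+2$.

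If $T=\infty$, we also apply Lemma \ref{reg} in the coordinate $\zeta=R/z\in D_2$. In that coordinate $-\Delta U=R^{-2}Ke^{2U}$, and $R^{-2}|K|\le C\ep$. This bounds $U$ for $t\ge L$ and completes the step.

In particular $V=U$ satisfies \eqref{star}, with a function $E$ equal to $e^{2s}$ on a large interval. So Lemma \ref{neck}(a) applies.

\emph{Step 2: the initial slope.} Let $t_1=\min\{t_\ep,T/2\}$ and $v=U-t$. Since $-\Delta v=Ke^{2v}$ on the cylinder, we have the Pohozaev identity
\begin{equation}\label{poh}
\av{v_t^2-v_\theta^2+Ke^{2v}}(t_1)-1=\int_{-\infty}^{t_1}\av{K_te^{2v}}\,dt=\frac1{2\pi}\int_{|z|<e^{t_1}}(z\cdot\nabla K)e^{2u}.
\end{equation}
For $0\le t\le t_1$ we have $K_t/|z|^2=2\ep\beta+O(\ep e^{-t}+\ep^2)$ and $\varphi=O(\ep+e^{-t/2})$. Hence $\av{K_te^{2v}}=O(\ep e^{-t/2}+\ep^2)$ there. Combining this with Lemma \ref{bubble}, we find that the right side of \eqref{poh} is $-2\ep\sigma(\xi,\lambda)+o(\ep)$.

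By Lemma \ref{neck}(a) and $\av{Ke^{2v}}=-w''$, the left side of \eqref{poh} equals
$$w'(t_1)^2-2w'(t_1)+O(\ep^2+e^{-t_1/2}).$$
Moreover $w'(t_1)\to0$, because $w$ is bounded and $w'$ varies by $o(1)$ on $[t_1/2,t_1]$. Therefore
\begin{equation}\label{slope}
w'(t_1)=\ep\sigma(\xi,\lambda)+o(\ep)+O(e^{-t_1/2}).
\end{equation}

\emph{Step 3: $T=\infty$.} By \eqref{slope} and the bound on $w''$,
$$|w'|\le C(\ep+e^{-t}+e^{-t_1/2})\qquad\text{on }[0,2t_1].$$
So the variation of $w$ on $[t_0,2t_1]$ is at most $Ce^{-t_0}+o(1)$, for each fixed $t_0$. Letting $t_0\to\infty$ and using Lemma \ref{bubble}, we get $w\to\log2\lambda$ uniformly on $[t_1,2t_1]$.

If $T$ is finite, Jensen's inequality gives
\begin{equation}\label{jen}
e^{-2w(T)}\le Q(T)=\delta^2 .
\end{equation}
By the choice of $\delta$, this excludes $T=2t_1$. Hence $T>2t_\ep$ and $t_1=t_\ep$, and Lemma \ref{neck}(b) applies with the function $W$. If $T\le L$, it gives $w(T)-W(\ep T)\to0$, which again contradicts \eqref{jen}. So $T=\infty$.

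\emph{Step 4: conclusion.} Since $U$ is smooth at infinity, $w'(\infty)=0$. Lemma \ref{neck}(b) gives $W'(\tau)=0$.

By Step 1, $e^{2u}\le C(1+|z|)^{-4}$ on $\C$. In view of \eqref{bounds}, we can pass to the limit in \eqref{kw}:
$$\int g_xe^{2u_{\xi,\lambda}}=0,\qquad\int h_ye^{2u_{\xi,\lambda}}=0 .$$
Pairing $z$ with $\bar z$, we see that the second integral vanishes only if $\xi$ is real. The first equation and Lemma \ref{choice}(ii) then give $(\xi,\lambda)=(\xi_0,\lambda_0)$. Thus $W=W_0$ and $\tau\in\tau_0+\frac\pi\omega\Z$. This proves Theorem \ref{main}(i). \hfill$\Box$

\section{Construction of solutions}

We now prove Theorem \ref{main}(ii). We may assume that $\eta<\min\{\tau,\pi/\omega\}$. Choose $\varsigma\in\{\pm1\}$ such that
$$\varsigma W_0'(\tau-\eta)<0<\varsigma W_0'(\tau+\eta).$$
For fixed large $R$, the unknowns are $b\in[b_0-\eta,b_0+\eta]$, a number $\tau'\in[\tau-\eta,\tau+\eta]$, and a function $\psi$. We set $\ep=\tau'/L$ and look for a solution $u=u_0+\psi$, where $u_0=u_{\xi_0,\lambda_0}$.

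Let $\mathcal L=-\Delta-2e^{2u_0}$. It annihilates the functions
$$Z_0=\frac{|z-\xi_0|^2-\lambda_0^2}{|z-\xi_0|^2+\lambda_0^2},\qquad Z_1=\frac{2\lambda_0(x-\xi_0)}{|z-\xi_0|^2+\lambda_0^2}.$$
These span the first harmonics of the round metric $e^{2u_0}|dz|^2$ that are even in $y$.

\subsection*{A truncated problem}

Fix $M>1+\max_{[0,\tau+\eta]}|W_0-W_0(0)|$. Let $m$ be a smooth compactly supported function with $|m(s)|\le|s|$ and $m(s)=s$ on $[-M,M]$. With $\ell=\log(e+|z|)$, define
$$F=e^{2u_0}\Big(\min\big\{e^{2m(\psi)}-1-2m(\psi),\ \ep\ell^2\big\}+(K-1)e^{2m(\psi)}\Big).$$
If neither truncation is active, the equation $\mathcal L\psi=F$ says that $-\Delta u=Ke^{2u}$.

For $t\le0$ we have $|F|\le C\ep$. For $t\ge0$, by \eqref{kexp},
\begin{equation}\label{Fexp}
|z|^2F=a\,(\ep\beta-\ep^2\mu\cos^2\theta)\,4\lambda_0^2e^{2m(\psi)}+O(\ep e^{-t}).
\end{equation}
Let $\mathcal C$ be the set of continuous functions on $\C$ that are even in $y$ and satisfy $|\psi-\av\psi|\le A/L$. The constant $A$ is chosen below. This set is closed and convex for the topology of locally uniform convergence. For $\psi\in\mathcal C$ and $t\ge0$,
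\begin{equation}\label{Fmean}
|\av{|z|^2F}|\le C\ep e^{-t}+C(1+A)\ep^2a .
\end{equation}

Let $\psi_1$ be the logarithmic potential of $F$, so that $-\Delta\psi_1=F$, normalized by $\av{\psi_1}(0)=0$. By \eqref{green} on $\R\times\Sp^1$, the function $\psi_1-\av{\psi_1}$ and its cylindrical gradient are $O(\ep)$. For $t\le0$ we have $\av{\psi_1}'=O(\ep e^{2t})$. For $t\ge0$, \eqref{Fmean} gives
$$|\av{\psi_1}'|\le C\ep+C(1+A)\ep^2\min\{t,L\}.$$
In particular, the $L^4$ norm of $\psi_1$ in the round metric is at most $C\ep+C(1+A)\ep^2$.

Next we solve, on $\Sp^2$,
$$\mathcal L\psi_2=e^{2u_0}\big(2\psi_1+cZ_1+\kappa(2u_0-1)\big),$$
with $\psi_2$ even in $y$ and orthogonal to the first harmonics. The two solvability conditions determine the constants $c$ and $\kappa$ uniquely. Indeed, $u_0$ is a strictly decreasing function of $Z_0$, so it is orthogonal to $Z_1$ but not to $Z_0$. Elliptic estimates give
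$$|c|+|\kappa|+\|\psi_2\|_{C^1(\Sp^2)}\le C\|\psi_1\|_{L^4}.$$
The function $\hat\psi=\psi_1+\kappa u_0+\psi_2$ then satisfies
\begin{equation}\label{lin}
\mathcal L\hat\psi=F+cZ_1e^{2u_0},\qquad|\hat\psi-\av{\hat\psi}|\le C\ep+C(1+A)\ep^2,
\end{equation}
where $C$ does not depend on $A$. We fix $A$ so large that $\hat\psi\in\mathcal C$ for all large $R$. From now on constants may depend on $A$, and we have
\begin{equation}\label{size}
|\hat\psi|\le C\ep\ell,\qquad|\nabla\hat\psi|\le\frac{C\ep}{1+|z|}.
\end{equation}

Let $\Sigma=\av{\hat\psi}'(\infty)=-\frac1{2\pi}\int F-2\kappa$. Consider the map
$$(\psi,b,\tau')\longmapsto\big(\hat\psi,\ [b-c],\ [\tau'-\varsigma\Sigma]\big),$$
where brackets denote the nearest point of the corresponding interval. It is continuous by dominated convergence, and its image is relatively compact by \eqref{size}. By the Schauder--Tychonoff theorem it has a fixed point.

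\subsection*{Removing the truncations}

Take any sequence of fixed points with $R\to\infty$, and assume that $b$ and $\tau'$ converge. By \eqref{size}, $F/\ep$ converges pointwise to $g_be^{2u_0}$, where $g_b=g-(b-b_0)x$. Also $|F|\le C\ep(1+|z|)^{-2}$.

Multiply \eqref{lin} by $Z_1$ and integrate. The boundary terms vanish by \eqref{size}. We have
$$Z_1e^{2u_0}=-\frac{\lambda_0}2\partial_xe^{2u_0},\qquad\int Z_1^2e^{2u_0}=\frac{4\pi}3,\qquad\Phi_g(\xi_0,\lambda_0)=0 .$$
It follows that
\begin{equation}\label{c}
\frac c\ep=\frac{3\lambda_0}2(b-b_0)+o(1).
\end{equation}

Now multiply \eqref{lin} by $Z_0=1+O(|z|^{-2})$ and integrate over $|z|<e^{t_\ep}$. Using \eqref{Fmean}, \eqref{size} and the orthogonality of $Z_0$ and $Z_1$, we obtain
$$-2\pi\av\psi'(t_\ep)=\ep\pv g_bZ_0e^{2u_0}+o(\ep).$$
We may replace $g_b$ by $g$ here, since $\int xZ_0e^{2u_0}=0$. Observe that
$${\rm div}\big((z-\xi_0)e^{2u_0}\big)=-2Z_0e^{2u_0},\qquad\int\nabla g\,e^{2u_0}=0 .$$
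We integrate by parts. The boundary term tends to zero because $g=x|x|+O(1+|z|)$, and the result is
$$\av\psi'(t_\ep)=\ep\sigma(\xi_0,\lambda_0)+o(\ep).$$

By \eqref{Fexp}, \eqref{lin} and \eqref{size}, the function $V=\log2\lambda_0+\psi$ solves \eqref{star} with $T=\infty$ and
$$E(s)=4\lambda_0^2e^{2m(s-\log2\lambda_0)}.$$
Moreover $\av V(t_\ep)\to\log2\lambda_0$. So Lemma \ref{neck}(b) applies with $W=W_0$, and gives
\begin{equation}\label{S}
\Sigma/\ep=W_0'(\tau')+o(1).
\end{equation}

At a fixed point, $b=b_0\pm\eta$ would imply $\pm c\le0$, and $\tau'=\tau\pm\eta$ would imply $\pm\varsigma\Sigma\le0$. For large $R$ this contradicts \eqref{c} and \eqref{S}. Hence $b$ and $\tau'$ are interior points of their intervals, and therefore $c=\Sigma=0$.

Lemma \ref{neck}(b) now shows that $|\psi|<M$ for $t\ge t_\ep$. For $t\le t_\ep$ the same bound follows from \eqref{size}. In addition,
$$e^{2\psi}-1-2\psi\le C\ep^2\ell^2\le\ep\ell^2 .$$
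So both truncations are inactive, and $u=u_0+\psi$ solves $-\Delta u=Ke^{2u}$. Since $u+2\log|z|$ is bounded near infinity, it extends smoothly across $z=\infty$. This proves Theorem \ref{main}(ii). \hfill$\Box$

\section{Applications}

\subsection*{No explicit criterion for the Nirenberg problem}

Recall that an expansion of the real field is \emph{o-minimal} if each of its definable subsets of $\R$ is a finite union of points and intervals \cite{vdD}. Let
$$\mathcal N=\{(\ep,b,R):\ \ep>0,\ R>1,\ K_{\ep,b,R}\text{ is a curvature function}\}\subset\R^3 .$$

\begin{teo}\label{logic}
The set $\Z$ is definable without parameters in $(\R,+,\cdot,\mathcal N)$. Consequently, $\mathcal N$ is not definable in any o-minimal expansion of the real field, and the first order theory of $(\R,+,\cdot,\mathcal N)$ is undecidable.
\end{teo}

\begin{proof}
For $0<\delta<1/4$, call a set $A\subset\R$ a \emph{$\delta$-ladder} if it has these two properties:
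\begin{itemize}
\item any two points of $A$ are at distance at most $\delta$ or at least $1-\delta$;
\item whenever $s,s'\in A$ and $s'-s>1/2$, some point of $A$ is within $\delta$ of $s+1$.
\end{itemize}
Let $s\le s'$ be points of a $\delta$-ladder. Starting at $s$ and applying the second property repeatedly, we find an integer $j\ge0$ with $|s'-s-j|\le(j+1)\delta$.

Consider the family of sets
$$A=\{s\in[s_-,s_+]:\ (\kappa s,b,R)\in\mathcal N\text{ for some $b$ with }|b-b_*|\le\eta\},$$
indexed by $(s_-,s_+,\kappa,R,b_*,\eta)\in\R^6$. Let $\mathcal I$ be the set of $n\ge0$ with the following property: for every $\delta\in(0,1/4)$, some member of the family is a $\delta$-ladder with two points whose difference is within $\delta$ of $n$. This is a first order definition, and by the previous paragraph $\mathcal I\subset\Z$.

Conversely, let $n\ge0$ be an integer, and let $\delta$ be given. Put $P=\omega\tau_0/\pi+\Z$. Choose $[s_-,s_+]\subset(0,\infty)$ containing $n+1$ points of $P$, with endpoints outside $P$. Take $b_*=b_0$ and $\kappa=\pi/(\omega\log R)$.

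By Theorem \ref{main}(i), there is $\eta>0$ such that, for all large $R$, the set $A$ lies within $\delta/2$ of $P\cap[s_-,s_+]$. By Theorem \ref{main}(ii), for large $R$ each point of $P\cap[s_-,s_+]$ is within $\delta/2$ of $A$. So $A$ is a $\delta$-ladder with two points as required, and $n\in\mathcal I$.

Thus $\Z=\mathcal I\cup(-\mathcal I)$ is definable. The first consequence is immediate, and the second follows from the undecidability of arithmetic.
\end{proof}

The last part of the proof has a concrete meaning. For every $n$ there are $R$ and an interval of values of $b$ such that, as $\ep$ increases, the existence of a curvature function $K_{\ep,b,R}$ with $b$ in that interval is gained and lost at least $n$ times.

\subsection*{The Christoffel problem}

Following \cite{EGM}, a positive function $\mathcal R$ on $\Sp^2$ is a \emph{Christoffel function} if there is a canonically oriented horospherical ovaloid $\Sp^2\to\Hy^3$ whose hyperbolic Gauss map is the identity and whose principal curvatures satisfy
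$$\mathcal R=\frac12\Big(\frac1{1-\kappa_1}+\frac1{1-\kappa_2}\Big).$$
Two facts are proved in \cite[Section 4]{EGM}. If $\mathcal R$ is a Christoffel function, then $1-2\mathcal R$ is a curvature function. If $K$ is a curvature function, then $(1-\nu K)/2$ is a Christoffel function for all small $\nu>0$.

\begin{cor}\label{chr}
The set of $(\nu,\ep,b,R)$, with $\nu>0$, for which $(1-\nu K_{\ep,b,R})/2$ is a Christoffel function defines $\Z$ over the real field. In particular, it is not definable in any o-minimal structure.
\end{cor}

\begin{proof}
Positive multiples of curvature functions are curvature functions. So the projection of this set to the last three coordinates is $\mathcal N$, and Theorem \ref{logic} applies.
\end{proof}

The Euclidean situation is the opposite. Given a smooth positive $\mathcal R$, the support function $H$ of the desired ovaloid in $\R^3$ must solve $\Delta H+2H=2\mathcal R$. This is possible if and only if $\mathcal R$ is orthogonal to the first harmonics. In that case $H$ is the integral of $\mathcal R$ against an explicit logarithmic kernel \cite{Ber,Fir}, and the ovaloid exists if and only if $\nabla^2H+H\,{\rm Id}$ is positive definite. By \cite{CM}, sums of products of globally subanalytic functions and their logarithms are stable under parametric integration. Hence, in \emph{every} semialgebraic family of smooth data, the solvable parameters form a set definable in $\R_{\rm an,exp}$.

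\bigskip
\noindent{\bf A closing remark:} The scope of these results should be kept in mind. The undecidability in Theorem \ref{logic} concerns first order statements about a family; we do not prove that solvability is undecidable for a single given function. The theorem does not exclude criteria that quantify over infinite-dimensional spaces, as \eqref{nir} itself does, or that use periodic functions on an unbounded range. Finally, our functions change sign, and this is what produces the restoring term $\frac\mu2e^{2W}$ in \eqref{ode}. We do not know whether the curvature functions in every semialgebraic family of \emph{positive} smooth functions on $\Sp^2$ form an o-minimally definable set.

\end{document}
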